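\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\MP}{\mathcal{P}}
\newcommand{\MN}{\mathcal{N}}
\newcommand{\KL}{\mathrm{KL}}

\title{Worst-case and Smoothed Sample Complexity of SAA\\ for Two-stage Stochastic Linear Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how the number of scenarios needed by sample average approximation (SAA) depends on the size of a two-stage stochastic linear program. We first show that the dimension in the classical sample size estimate can be replaced by the information capacity $\kappa$ of the channel that takes a first-stage decision to its random subgradient. With $m$ independent scenarios, unregularized SAA has expected optimality gap $O(LD\sqrt{(1+\kappa)/m}\,\log^2m)$, where $L$ bounds the subgradients and $D$ is the diameter of the feasible set. No growth condition is needed, and first-stage variables may be integer. A Gaussian component of standard deviation $\sigma$ in the right-hand side gives $\kappa=O(\sigma^{-2})$ in every dimension. We then construct, for each $\delta>0$, programs of total size $s$ with fixed recourse and $L,D\le2$ on which SAA with $s^{1-\delta}/\epsilon$ scenarios has a unique solution whose gap is at least $\epsilon$, with high probability. This holds for every sampling scheme with the correct marginals, while stochastic approximation needs only $O(\epsilon^{-2})$ scenarios. Consequently, at fixed accuracy the sample complexity of SAA is $\min\{s,\sigma^{-2}\}^{1+o(1)}$. When binary first-stage variables are allowed, no method improves on our upper bound by more than a factor $\kappa^{\delta}$ and logarithms.
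\end{abstract}

\section{INTRODUCTION}
A \emph{two-stage stochastic linear program} (2SLP) asks for a decision $x\in\X\subset\R^{n_1}$ that minimizes $c^\top x+\E[Q(x,\xi)]$, where $Q(x,\xi)$ is the value of a linear program (LP) with random data $\xi$. Sample average approximation (SAA) has two steps:
\begin{enumerate}
\item[(i)] draw $m$ scenarios of $\xi$;
\item[(ii)] replace the expectation by the average over these scenarios, and solve the resulting sample-path problem.
\end{enumerate}
The cost of (ii) is driven by $m$. The standard estimate \cite{KSH,SN} says that an $\epsilon$-optimal decision is obtained once $m$ is of order
\begin{equation}\label{classical}
n_1\,(LD/\epsilon)^2\log(LD/\epsilon),
\end{equation}
where $L$ is the Lipschitz constant of $Q(\cdot,\xi)$ and $D$ is the diameter of $\X$.

The factor $n_1$ has long been in doubt. The guarantee for stochastic approximation has no such factor, yet the two methods return solutions of similar quality in experiments \cite{NJLS}, and SAA often does well on large test problems with modest samples \cite{LSW}. The conservatism of \eqref{classical} is one motivation for the adaptive sequential SAA of Pasupathy and Song \cite{PS}. Their analysis assumes a bound on the uniform sampling error, and the role of the dimension is left inside the constant of that assumption. For general convex losses the factor $n_1$ is necessary \cite{VF}, but the known examples are not given by LPs of moderate size. Three questions remain.
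\begin{enumerate}
\item[(a)] Can a 2SLP of polynomial size force SAA to use a number of scenarios that grows like a power of the dimension?
\item[(b)] What property of a 2SLP, other than its dimension, controls the sample size?
\item[(c)] Do common models, such as those with normally distributed demands, have this property?
\end{enumerate}

\subsection{Summary and Insight on Main Results}
Theorem~\ref{thm:upper} answers (b). A second-stage solve at $x$ returns a random subgradient. If this subgradient carries at most $\kappa$ nats of information about $x$, then, up to logarithms, \eqref{classical} holds with $1+\kappa$ in place of $n_1$. The result covers all approximate solutions of the sample-path problem, and so it applies to every solver.

Question (c) follows, because the second stage sees $x$ only through its right-hand side $h-Tx$. If $h$ has a Gaussian component of standard deviation $\sigma$ and $Tx$ ranges over a set of diameter $R$, then $\kappa\le R^2/(2\sigma^2)$. The rest of the distribution is arbitrary. In this sense SAA is dimension-free under smoothed analysis.

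Theorem~\ref{thm:lower} answers (a) affirmatively, with the best possible exponent. SAA can need $s^{1-\delta}$ scenarios at constant accuracy, where $s$ counts all variables, constraints and nonzeros of both stages. The example tolerates Gaussian noise up to $\sigma\approx s^{-1/2}$. Thus the two theorems match, and the sample complexity at fixed accuracy is
\[
\min\{s,\sigma^{-2}\}^{1+o(1)}
\]
(Corollary~\ref{cor:main}). For programs with binary first-stage variables, Theorem~\ref{thm:minimax} shows that the upper bound is nearly optimal in $\kappa$ and $m$ jointly, among all methods.

The upper bound rests on two observations. Small capacity limits the number of decisions that differ appreciably in the directions of their subgradients. Also, adding a cut can only raise a cutting-plane model, so the model's increments are nonnegative and have light lower tails. The lower bound rests on an error-correcting code whose LP relaxation is almost as small as the message and still certifies a large distance.

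\subsection{Related Literature}
Bounds of the type \eqref{classical} come from covering $\X$ \cite{KSH,SN}, or from chaining over $\X$ \cite{OT}. For convex losses on a ball with $L,D=O(1)$, Carmon, Livni and Yehudayoff \cite{CLY} improved the estimate to $O(n_1\epsilon^{-1}\log\epsilon^{-1}+\epsilon^{-2})$. They exploit the nonnegativity of the linearization error at the optimum, and our proof extends this idea to a sequence of cuts. Dimension-free bounds are known when the losses are strongly convex or a strongly convex regularizer is added \cite{SSSS,LT}. Theorem~\ref{thm:upper} requires neither. Its proof also draws on the classical link between capacity and packing numbers \cite{YB} and on chaining with brackets \cite{Os}. The smoothed point of view is that of Spielman and Teng \cite{ST}.

Lower bounds for SAA with general convex Lipschitz losses began with the $\Omega(\log n_1)$ bound of \cite{SSSS}. Feldman \cite{VF} proved a bound of $\Omega(n_1/\epsilon)$; see also \cite{GJN}. Burla and Livni \cite{BL} obtained a linear bound with a unique sample-path minimizer. Feldman's basic example is a maximum of exponentially many linear functions. He also gives a version based on an error-correcting code whose losses can be evaluated quickly, and we borrow from it the idea of tying scenarios to message positions. Fast evaluation does not supply a small LP, however. To our knowledge, no bound polynomial in the dimension was known for recourse LPs of polynomial size with $LD/\epsilon=O(1)$. Sample complexity with integer variables and general Lipschitz losses is studied in \cite{CZMB}.

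Bri\"et, Dvir and Gopi \cite{BDG} relate the failure of uniform convergence to locally decodable codes. Our construction combines the local marginal polytopes of LP decoding \cite{FWK}, the axis-by-axis treatment of low-degree extensions \cite{LFKN,BFLS}, and the reuse of a short random seed in the spirit of \cite{NZ}.

\subsection{Organization of the Paper}
Section~\ref{sec:setup} fixes the notation and assumptions. Section~\ref{sec:upper} proves the upper bound and applies it to sequential SAA. Section~\ref{sec:code} constructs the polytope from which Section~\ref{sec:lower} derives the lower bounds. Section~\ref{sec:concl} lists what remains open.

\section{PROBLEM SETUP}\label{sec:setup}
We consider
\[
\min_{x\in\X}\ c^\top x+q(x),\qquad q(x):=\E[Q(x,\xi)], \tag{$P$}
\]
where $\xi=(d,W,T,h)$, the matrix $W$ has $r_2$ rows, and
\[
Q(x,\xi):=\min\{d^\top y:\ Wy\ge h-Tx,\ y\in\R^{n_2}_+\}.
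\]
In a 2SLP, $\X$ is a polytope. We also allow any nonempty compact set, such as the mixed-integer points of a polytope. Given scenarios $\xi_1,\dots,\xi_m$, the sample-path problem is
\[
\min_{x\in\X}\ c^\top x+Q_m(x),\qquad Q_m(x):=\frac1m\sum_{i=1}^mQ(x,\xi_i). \tag{$P_m$}
\]

\subsection{Further Notation and Convention}
Let $x^*$ solve $(P)$, and let $\mu(x):=c^\top(x-x^*)+q(x)-q(x^*)$ be the optimality gap. Put
\[
\Delta_m:=\sup_{x\in\X}\big\{[q(x)-q(x^*)]-[Q_m(x)-Q_m(x^*)]\big\}.
\]
Every $\eta$-optimal solution $x$ of $(P_m)$ satisfies
\begin{equation}\label{transfer}
\mu(x)\le\eta+\Delta_m .
\end{equation}
The \emph{size} of a linear system is its total number of variables, constraints and nonzero coefficients. The size of $(P)$ is the sum of the sizes of its two stages. A second-stage row is \emph{linking} if the corresponding row of $T$ is not almost surely zero.

We write $\|\cdot\|$ for the Euclidean and operator norms, $\KL$ for relative entropy, and $[K]=\{1,\dots,K\}$. Logarithms are natural. The letter $C$ denotes an absolute constant that may change between occurrences.

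\subsection{Assumptions}
Fix a Borel rule $\pi$ that selects an optimal dual vertex of the second-stage LP as a function of its data, and returns $0$ if there is none. Define
\[
g(x,\xi):=-T^\top\pi(d,W,h-Tx).
\]
The first assumption is in force throughout. The second is used only where stated.

\begin{assumption}[Bounded Subgradients]\label{ass:lip}
The set $\X$ has diameter at most $D$, and $Q(x,\xi)$ is integrable for each $x\in\X$. Almost surely, $Q(x,\xi)$ is finite and $\|g(x,\xi)\|\le L$ for all $x\in\X$.
\end{assumption}

\begin{assumption}[Gaussian Component of Level $\sigma\ge0$]\label{ass:gauss}
We have $h=h_0+\sigma\omega$, where $\omega$ is standard Gaussian on the linking rows, zero on the other rows, and independent of $(d,W,T,h_0)$.
\end{assumption}

By LP duality,
\begin{equation}\label{cut}
Q(x',\xi)\ge Q(x,\xi)+g(x,\xi)^\top(x'-x)\qquad\text{for all }x,x'\in\X .
\end{equation}
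In particular $Q(\cdot,\xi)$ is $L$-Lipschitz on $\X$. Let $P_x$ be the law of $g(x,\xi)$. The \emph{capacity} of $(P)$ is
\[
\kappa:=\inf_{\bar P}\ \sup_{x\in\X}\ \KL(P_x\,\|\,\bar P),
\]
where $\bar P$ ranges over probability measures on $\R^{n_1}$. It depends on $(P)$ only, and SAA makes no use of it.

\section{DIMENSION-FREE GUARANTEES}\label{sec:upper}
We begin with three ways of bounding the capacity.

\begin{proposition}[Capacity Bounds]\label{prop:cap}
\leavevmode
\begin{enumerate}
\item[\emph{(a)}] If $\X$ is finite, then $\kappa\le\log|\X|$.
\item[\emph{(b)}] If $d,W,T$ are deterministic, then $\kappa\le r_2+n_2$.
\item[\emph{(c)}] Suppose Assumption~\ref{ass:gauss} holds with $\sigma>0$. Let $x_0\in\X$ and $R^2:=\sup_{x\in\X}\E\|T(x-x_0)\|^2$. Then $\kappa\le R^2/(2\sigma^2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (a), let $\bar P$ be the average of the $P_x$. For (b), the dual polyhedron has at most $2^{r_2+n_2}$ vertices, so we may take $\bar P$ uniform on the possible values of $g$.

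For (c), take $\bar P=P_{x_0}$. The vector $g(x,\xi)$ is a fixed function of $(d,W,T,h-Tx)$. Given $(d,W,T,h_0)$, the conditional laws of $h-Tx$ and $h-Tx_0$ have relative entropy $\|T(x-x_0)\|^2/(2\sigma^2)$. The claim follows from the chain rule and the data processing inequality.
\end{proof}

Next we turn capacity into a packing estimate. Define
\[
\Sigma_x:=\E[g(x,\xi)g(x,\xi)^\top],\qquad
\rho(x,x')^2:=(x-x')^\top(\Sigma_x+\Sigma_{x'})(x-x').
\]
The function $\rho$ is symmetric. We will not need a triangle inequality for it. We use two known facts.
\begin{enumerate}
\item[(F1)] \cite[Theorem 3.1]{RV} Let $v_1,\dots,v_k$, $k\ge2$, be independent copies of a random vector $v$ with $\|v\|\le b$ and $\|\E vv^\top\|\le1$. Then $\E\|k^{-1}\sum_iv_iv_i^\top-\E vv^\top\|\le Cb\sqrt{(\log k)/k}$, provided the right side is less than $1$.
\item[(F2)] (Sudakov's inequality \cite[Theorem 3.18]{LeT}) If the points of a finite set $S$ are at mutual Euclidean distance at least $u$, and $Z$ is standard Gaussian, then $u\sqrt{\log|S|}\le C\,\E\max_{y\in S}Z^\top y$.
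\end{enumerate}

\begin{lemma}[Packing]\label{lem:pack}
Let $L=D=1$, $\kappa<\infty$ and $0<u\le1$. If $S\subset\X$ satisfies $\rho(x,x')>u$ for all distinct $x,x'\in S$, then
\[
\log|S|\le C(1+\kappa)\,u^{-2}\log(2/u).
\]
\end{lemma}

\begin{proof}
It suffices to treat finite $S$. Choose $\bar P$ with $\KL(P_x\|\bar P)\le\kappa+1$ for all $x\in\X$. Put $\lambda=u^2/4$ and $k=\lceil C\lambda^{-1}\log(1/\lambda)\rceil$. For a tuple $\mathbf v=(v_1,\dots,v_k)$ write $\hat\Sigma=k^{-1}\sum_iv_iv_i^\top$, and let
\[
A_x:=\{\mathbf v:\ \|v_i\|\le1\text{ for all }i,\ \ \Sigma_x\preceq2\hat\Sigma+\lambda I\}.
\]

We first show that each $A_x$ has substantial measure. Let $\mathbf v\sim P_x^k$ and $G=(\Sigma_x+\lambda I)^{-1/2}$. Apply (F1) to the vectors $Gv_i$, with $b=\lambda^{-1/2}$. If the constant in the definition of $k$ is large enough, then $\E\|G(\hat\Sigma-\Sigma_x)G\|\le1/4$. Hence, with probability at least $1/2$, we have $\hat\Sigma-\Sigma_x\succeq-\frac12(\Sigma_x+\lambda I)$. This says $P_x^k(A_x)\ge1/2$. Data processing, applied to the indicator of $A_x$, gives
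\[
k(\kappa+1)\ge\KL(P_x^k\|\bar P^k)\ge\tfrac12\log\frac1{\bar P^k(A_x)}-\log2 .
\]
Therefore $\bar P^k(A_x)\ge\frac14e^{-2k(\kappa+1)}$.

We now show that no tuple lies in many of these sets. Fix $\mathbf v$ and let $S'=\{x\in S:\mathbf v\in A_x\}$. For distinct $x,x'\in S'$,
\[
u^2<\rho(x,x')^2\le4\|\hat\Sigma^{1/2}(x-x')\|^2+2\lambda ,
\]
so the points $\hat\Sigma^{1/2}x$, $x\in S'$, are $u/\sqrt8$-separated. If $x'\in S'$, then $\operatorname{tr}\hat\Sigma\le1$ and
\[
\E\max_{x\in S'}Z^\top\hat\Sigma^{1/2}(x-x')\le\E\|\hat\Sigma^{1/2}Z\|\le1 .
\]
By (F2), $|S'|\le e^{C/u^2}$. Integrating over $\mathbf v$,
\[
\tfrac14e^{-2k(\kappa+1)}|S|\le\sum_{x\in S}\bar P^k(A_x)\le e^{C/u^2}.\qedhere
\]
\end{proof}

The main upper bound needs one more known fact. Note that its boundedness hypothesis is one-sided.
\begin{enumerate}
\item[(F3)] (Bousquet's inequality \cite{Bo}, \cite[Theorem 12.5]{BLM}) Let $U=\sup_f\sum_{i=1}^mf(\xi_i)$, where the $\xi_i$ are independent and identically distributed (iid) and $f$ ranges over a countable class with $\E f=0$, $\E f^2\le1$ and $f\le1$. Then $\log\E e^{t(U-\E U)}\le(m+2\E U)(e^t-t-1)$ for $t\ge0$.
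\end{enumerate}

\begin{theorem}[Capacity Replaces Dimension]\label{thm:upper}
Suppose Assumption~\ref{ass:lip} holds and the $m\ge2$ scenarios are iid. Then
\begin{equation}\label{upper}
\E\Delta_m\le C\,LD\sqrt{\frac{1+\kappa}{m}}\,\log^2m .
\end{equation}
Moreover, for $\alpha\in(0,1)$, with probability at least $1-\alpha$ every $\eta$-optimal solution $x$ of $(P_m)$, for every $\eta\geq0$, satisfies
\begin{equation}\label{upperprob}
\mu(x)\le\eta+\frac{LD}{\sqrt m}\Big(C\sqrt{1+\kappa}\,\log^2m+\sqrt{2\log(1/\alpha)}\Big).
\end{equation}
\end{theorem}

\begin{proof}
We may assume $\kappa<\infty$ and $LD>0$. Changing the units of $x$ and $Q$ leaves $\kappa$ unchanged, so let $L=D=1$. Write $\E_m$ for the sample average and $\|\cdot\|_{L^2}$ for the $L^2$ norm with respect to $\xi$.

\emph{Step 1: a sequence of cuts.} Put $J=\lceil\frac12\log_2m\rceil$ and $u_j=2^{-j}$. For $1\le j\le J$, let $S_j\subset\X$ be maximal subject to $\rho>u_j$ on distinct pairs. It exists by Lemma~\ref{lem:pack}. By maximality, we can assign to each $x\in\X$ a point $x_j\in S_j$ with $\rho(x,x_j)\le u_j$. Set $x_0=x^*$ and
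\[
a_j(x,\xi):=Q(x_j,\xi)+g(x_j,\xi)^\top(x-x_j),\qquad M_j:=\max_{0\le l\le j}a_l,\qquad\psi_j:=M_j-M_{j-1}.
\]
Using \eqref{cut} in both directions,
\[
0\le Q(x,\xi)-a_j(x,\xi)\le\big(g(x,\xi)-g(x_j,\xi)\big)^\top(x-x_j).
\]
For $j\ge1$ the right side has $L^2$ norm at most $\sqrt2\,\rho(x,x_j)$, and for $j=0$ it is at most $2$. Thus $\|Q-a_j\|_{L^2}\le2u_j$ for all $j\geq0$ and all $x$. Since $a_{j-1}\le M_{j-1}\le M_j\le Q$,
\begin{equation}\label{psi}
\psi_j\ge0,\qquad\|\psi_j(x,\cdot)\|_{L^2}\le4u_j .
\end{equation}
Now decompose
\[
Q(x,\xi)-Q(x^*,\xi)=g(x^*,\xi)^\top(x-x^*)+\sum_{j=1}^J\psi_j+(Q-M_J).
\]
The last term is nonnegative and has mean at most $2u_J\le2/\sqrt m$. Also $\E\|(\E-\E_m)g(x^*,\cdot)\|\le1/\sqrt m$. It follows that
\begin{equation}\label{decomp}
\E\Delta_m\le\frac3{\sqrt m}+\sum_{j=1}^J\E\sup_{x\in\X}(\E-\E_m)\psi_j(x,\cdot).
\end{equation}

\emph{Step 2: one class of decisions.} Fix $j$, and partition $\X$ into classes according to the tuple $(x_1,\dots,x_j)$. By Lemma~\ref{lem:pack} there are at most $e^{H_j}$ classes, where $H_j:=C(1+\kappa)j4^j$. On a class $\mathcal C$, the functions $a_0,\dots,a_j$ are affine in $x$. In particular, suprema over $\mathcal C$ reduce to a countable dense subset. Let
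\[
Z_{\mathcal C}:=\sup_{x\in\mathcal C}(\E-\E_m)\psi_j(x,\cdot),\qquad
\mathfrak R(F):=\E\sup_{x\in\mathcal C}\frac1m\sum_{i=1}^m\varepsilon_iF(x,\xi_i),
\]
where the $\varepsilon_i$ are independent random signs. We have
\[
\mathfrak R(a_l)\le\E\Big\|\frac1m\sum_i\varepsilon_ig(x_l,\xi_i)\Big\|\le\frac1{\sqrt m}.
\]
The functional $\mathfrak R$ is subadditive and even, and the contraction principle gives $\mathfrak R(|F|)\le\mathfrak R(F)$ \cite[Lemma 26.9]{SB}. Since $\max(F,F')=\frac12(F+F'+|F-F'|)$, we obtain $\mathfrak R(\max(F,F'))\le\mathfrak R(F)+\mathfrak R(F')$. Hence $\mathfrak R(\psi_j)\le(2j+1)/\sqrt m$. By symmetrization \cite[Lemma 26.2]{SB},
\begin{equation}\label{oneclass}
\E Z_{\mathcal C}\le(4j+2)/\sqrt m .
\end{equation}

\emph{Step 3: all classes.} By \eqref{psi}, the functions $(\E\psi_j-\psi_j)/(4u_j)$ are centered, have second moment at most $1$, and are at most $1$. So (F3) applies to $U_{\mathcal C}:=mZ_{\mathcal C}/(4u_j)$. As $U_{\mathcal C}\le m$, it gives
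\[
\log\E e^{t(U_{\mathcal C}-\E U_{\mathcal C})}\le3mt^2\qquad(0\le t\le1).
\]
Consequently $\E\max_{\mathcal C}U_{\mathcal C}\le\max_{\mathcal C}\E U_{\mathcal C}+H_j/t+3mt$ for $0<t\le1$. If $H_j\le m$, take $t=\sqrt{H_j/m}$. If $H_j>m$, use $U_{\mathcal C}\le m\le\sqrt{mH_j}$ instead. In both cases \eqref{oneclass} yields
\[
\E\max_{\mathcal C}Z_{\mathcal C}\le\frac{4j+2}{\sqrt m}+16u_j\sqrt{\frac{H_j}m}\le\frac{Cj\sqrt{1+\kappa}}{\sqrt m}.
\]
Substituting in \eqref{decomp} proves \eqref{upper}.

Finally, replacing one scenario changes $\Delta_m$ by at most $2/m$. The bounded differences inequality and \eqref{transfer} give \eqref{upperprob}.
\end{proof}

We add three comments on Theorem~\ref{thm:upper}.
\begin{enumerate}
\item[(a)] The proof uses only \eqref{cut}, Assumption~\ref{ass:lip} and the definition of $\kappa$. It therefore applies to any convex Lipschitz loss, over any compact feasible set.
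\item[(b)] Under Assumption~\ref{ass:gauss} the gap is $O(LD(1+R/\sigma)\,m^{-1/2}\log^2m)$, whatever the values of $n_1$, $n_2$ and $r_2$. The Gaussian component belongs to the model; the algorithm adds no noise.
\item[(c)] This improves on \eqref{classical} when $(R/\sigma)^2$ is much smaller than $n_1$, as when a fixed budget is divided among many activities. If each coordinate of $Tx$ can move independently by several standard deviations, no improvement is claimed.
\end{enumerate}

The theorem is uniform over $\X$, so it also covers inexact sequential schemes. The next statement follows from \eqref{upperprob} with $\alpha/(2\ell^2)$ in place of $\alpha$ and a union bound.

\begin{corollary}[Sequential SAA]
Let $m_1,m_2,\ldots\ge2$ be deterministic. Suppose the $\ell$-th sample consists of $m_\ell$ iid scenarios, with arbitrary dependence between samples. Let $\hat x^\ell$ solve the $\ell$-th sample-path problem to a possibly random tolerance $\epsilon_\ell$. With probability at least $1-\alpha$, for all $\ell$ simultaneously,
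\[
\mu(\hat x^\ell)\le\epsilon_\ell+\frac{LD}{\sqrt{m_\ell}}\Big(C\sqrt{1+\kappa}\,\log^2m_\ell+\sqrt{2\log(2\ell^2/\alpha)}\Big).
\]
\end{corollary}

In the algorithm of \cite{PS}, $\epsilon_\ell=O(m_\ell^{-1/2})$. Under Assumption~\ref{ass:gauss} with $\sigma>0$, its iterates thus converge at the Monte Carlo rate, up to logarithms, with a dimension-free constant. The bound holds at any stopping time and needs neither finite support nor a validation sample.

\section{A CODE WITH A SMALL LINEAR RELAXATION}\label{sec:code}
The lower bounds require exponentially many decisions that a small Lipschitz LP can tell apart one message symbol at a time. We first build a code on a short block and then compose copies of it.

Fix an integer $r\ge2$, and put $t=r^2$ and $M=3r$. Let $k$ be a power of $2^r$, and let $\F$ be the field with $k^3$ elements. Choose an additive subgroup $E\subset\F$ with $|E|=k^{1+1/r}$ and a subset $H\subset E$ with $|H|=k$. Constants implicit in this section may depend on $r$.

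Let $I=H^t$. For a message $\beta\in\F^I$, let $\phi_\beta$ be the unique polynomial in $t$ variables, of degree less than $k$ in each, that agrees with $\beta$ on $I$. Fix a bijection $n:[M]^t\to\{0,\dots,M^t-1\}$. The code has one \emph{output} for each $o=(y,B,\gamma)\in O:=E^t\times E^M\times\F$, namely
\[
\Phi_o(\beta):=\sum_{\mathbf j\in[M]^t}\gamma^{n(\mathbf j)}\,\phi_\beta(y_1+B_{j_1},\dots,y_t+B_{j_t}),
\]
with $0^0=1$. The same offsets $B$ are used on all $t$ axes, and this keeps the code short:
\begin{equation}\label{rate}
|I|=k^{r^2},\qquad|O|=k^{r^2+4r+6}.
\end{equation}

A \emph{view} is one of the following linear functions of $\beta$.
\begin{enumerate}
\item[--] A \emph{point} $y\in E^t$ has value $\phi_\beta(y)$. The points of $I$ are the \emph{inputs}.
\item[--] An axis-parallel \emph{line} of $E^t$ has as its value the restriction of $\phi_\beta$ to the line, a univariate polynomial of degree less than $k$.
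\item[--] A \emph{window} $(i,y,B)\in I\times E^t\times E^M$ has as its value the list of values of the lines
\[
\ell(e,\mathbf j):=\{(y_1+B_{j_1},\dots,y_{e-1}+B_{j_{e-1}})\}\times E\times\{(i_{e+1},\dots,i_t)\},
\]
for $e\in[t]$ and $\mathbf j\in[M]^{e-1}$.
\item[--] An output $o$ has value $\Phi_o(\beta)$.
\end{enumerate}
A line determines each of its points. A window $(i,y,B)$ determines each of its lines, and, through the lines with $e=t$, each output $(y,B,\gamma)$. All these maps are linear.

The \emph{block system} has one probability vector for each view. It is indexed by $\F$ for points and outputs, and by the attainable values for lines and windows. For each of the three kinds of pair just listed, the system requires the distribution of the determined view to be the image of the distribution of the determining view. These requirements are linear equations. There are $k^{O(1)}$ views, each with at most $|\F|^{ktM^t}$ values, so the system has size $\exp(O(k\log k))$.

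\begin{lemma}[One Block]\label{lem:block}
Let $p$ be feasible for the block system and let $\beta\in\F^I$.
\begin{enumerate}
\item[\emph{(a)}] If $p_i(\beta_i)=1$ for all $i\in I$, then the distribution of every view is the point mass at its value under $\beta$.
\item[\emph{(b)}] For every $i\in I$,
\[
\frac1{|O|}\sum_{o\in O}p_o(\Phi_o(\beta))\le p_i(\beta_i)+\frac{(t+1)M^t}{k^3}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Call a view correct if its distribution is the stated point mass. A line with $k$ correct points is correct, and then so are all its points. Using lines in direction $e$, correctness passes from $E^{e-1}\times H^{t-e+1}$ to $E^e\times H^{t-e}$. Hence all points are correct. It follows that all lines, windows and outputs are correct.

(b) Choose $(y,B,\gamma)$ uniformly from $O$. Then draw a value of the window $(i,y,B)$ from its distribution, independently of $\gamma$. This value is attained by some message $\beta'$. Let $\chi=\phi_{\beta'}-\phi_\beta$, considered on the lines of the window. By the equations of the system, $\PP\{\chi(i)=0\}=p_i(\beta_i)$, and the left side of (b) equals $\PP\{\Phi_{(y,B,\gamma)}(\beta'-\beta)=0\}$.

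For $0\le e\le t$ let
\[
\Gamma_e:=\{(y_1+B_{j_1},\dots,y_e+B_{j_e},i_{e+1},\dots,i_t):\ \mathbf j\in[M]^e\},
\]
so that $\Gamma_0=\{i\}$. If $\chi$ does not vanish identically on $\Gamma_t$, then $\Phi_{(y,B,\gamma)}(\beta'-\beta)$ is a nonzero polynomial in $\gamma$ of degree less than $M^t$. It then vanishes with probability at most $M^t/k^3$.

Suppose instead that $\chi(i)\ne0$ and $\chi$ vanishes on $\Gamma_t$. Take the first $e$ such that $\chi$ vanishes on $\Gamma_e$. Some line $\ell(e,\mathbf j)$ contains a point of $\Gamma_{e-1}$ where $\chi\ne0$. This line is \emph{bad}, meaning that the restriction of $\chi$ to it is nonzero but vanishes at all of $y_e+B_1,\dots,y_e+B_M$.

Fix $e$ and $\mathbf j$. Given $(y,B)$, the value of $\ell(e,\mathbf j)$ follows that line's own distribution, which does not depend on the window. Since $y_1,\dots,y_{e-1}$ are uniform on the group $E$, the position of the line is independent of $(y_e,B)$. Thus the restriction of $\chi$ to the line is independent of the points $y_e+B_1,\dots,y_e+B_M$, which are themselves independent and uniform on $E$. A nonzero polynomial of degree less than $k$ has fewer than $k$ roots. The line is therefore bad with probability at most $(k/|E|)^M=k^{-3}$. A union bound over the at most $tM^t$ lines completes the proof.
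\end{proof}

The error in Lemma~\ref{lem:block}(b) is small enough to permit $k^2$ layers of composition. This is what makes the block size negligible.

\begin{proposition}[The Polytope]\label{prop:code}
Fix $\delta\in(0,1)$. For all sufficiently large $s$ there are a finite field $\F$ with $|\F|\ge8$, an integer $K\ge s^{1-\delta}$, linear forms $\Phi_v:\F^K\to\F$ indexed by a finite set $V$, and a polytope $\MP$ with the following properties. The polytope is given by nonnegativity constraints and equations of total size at most $s/\log s$. Its coordinates lie in $[0,1]$ and include probability vectors $p_i$, $i\in[K]$, and $p_v$, $v\in V$, on $\F$. For every $\beta\in\F^K$:
\begin{enumerate}
\item[\emph{(a)}] Exactly one point $p^\beta\in\MP$ has $p_i(\beta_i)=1$ for all $i$. It has $p_v(\Phi_v(\beta))=1$ for all $v$.
\item[\emph{(b)}] For all $p\in\MP$ and $i\in[K]$, we have $|V|^{-1}\sum_{v}p_v(\Phi_v(\beta))\le p_i(\beta_i)+\frac18$.
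\item[\emph{(c)}] Some bijection of $\MP$ translates each distribution $p_i$ by $\beta_i$ and each $p_v$ by $\Phi_v(\beta)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $r$ so that $(1-1/r)\,r^2/(r^2+4r+6)>1-\delta$. Let $k$ be the least power of $2^r$ with $k^2\ge\log s$. Then $k=O(\sqrt{\log s})$, so both $|O|$ and the size of the block system are $s^{o(1)}$. Let $N$ be the largest integer with $|O|^N\le s^{1-1/r}$. Then $N\le\log s\le k^2$ and $|O|^N=s^{1-1/r-o(1)}$. Identify $[K]$ with $I^N$ and put $V=O^N$. By \eqref{rate}, $K\ge s^{1-\delta}$ for large $s$.

For $0\le l\le N$, the positions of layer $l$ are $O^l\times I^{N-l}$. Put $\beta^{(0)}=\beta$, and obtain the array $\beta^{(l)}$ by applying the block code along the $l$-th index of $\beta^{(l-1)}$. Set $\Phi_v(\beta)=\beta^{(N)}_v$.

Give every position a probability vector on $\F$. For each $l\ge1$ and each choice of the other indices in $O^{l-1}\times I^{N-l}$, attach a copy of the block system. Its inputs and outputs are the corresponding vectors of layers $l-1$ and $l$. This defines $\MP$. There are at most $N|O|^N$ copies, so the size is at most $s^{1-1/r+o(1)}\le s/\log s$.

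The message $\beta$ assigns a value to every view of every copy. The point masses at these values form a point of $\MP$, and Lemma~\ref{lem:block}(a), applied layer by layer, gives uniqueness. This proves (a). Translating the distribution of each view by its value under $\beta$ preserves all equations, because the maps between views are linear. This proves (c).

For (b), write $i=(i_1,\dots,i_N)$. Let $b_l$ be the average of $p_w(\beta^{(l)}_w)$ over $w\in O^l\times\{(i_{l+1},\dots,i_N)\}$. Lemma~\ref{lem:block}(b) gives $b_l\le b_{l-1}+(t+1)M^tk^{-3}$. Since $N\le k^2$, we get $b_N\le b_0+O(1/k)\le b_0+\frac18$ for large $s$.
\end{proof}

\section{LOWER BOUNDS ON THE SAMPLE SIZE}\label{sec:lower}
Take $\MP$ from Proposition~\ref{prop:code}. Put $\lambda=|V|^{-1/2}$ and $\tau=s^{-1/2}\le\lambda$. For $p\in\MP$, obtain $x(p)$ by multiplying the vectors $p_v$ by $\lambda$ and all other coordinates by $\tau$. In particular, $x_{v,a}=\lambda p_v(a)$ and $x_{i,a}=\tau p_i(a)$ for $a\in\F$. Let
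\[
\X:=x(\MP),\qquad x^\beta:=x(p^\beta),\qquad\bar x:=|\F|^{-K}\sum_{\beta\in\F^K}x^\beta .
\]
A scenario consists of a vector $\zeta\in\{0,e_1,\dots,e_K\}\subset\{0,1\}^K$ and an independent standard Gaussian vector $\omega$. Define
\begin{align*}
Q^0(x,\xi):=\min_{p'\in\MP,\ u\ge0}\quad&\lambda\sum_{v\in V}u_v\\
\text{s.t.}\quad&p'_i(1)\ge\zeta_i&&(i\in[K]),\\
&u_v+\lambda p'_v(a)\ge x_{v,a}-\lambda/4+\sigma\omega_{v,a}&&(v\in V,\ a\in\F),
\end{align*}
and the simple recourse term
\[
Q^1(x,\xi):=s^{-2}\sum_{i\in[K]}\big[\tau(2\zeta_i-\tfrac12)-x_{i,1}+\sigma\omega_i\big]^+ .
\]
Both are values of LPs in which only the right-hand side is random. The term $Q^0$ measures how far $x$ is from the relaxed codewords that have symbol $1$ in the demanded position. The term $Q^1$ serves only to make the sample-path solution unique.

\begin{lemma}\label{lem:values}
Let $s$ be sufficiently large and $0\le\sigma\le\tau/\log s$. With recourse $Q^0$ or $Q^0+Q^1$, the program has size at most $s$, has $\|T\|=1$, and satisfies Assumptions~\ref{ass:lip} and~\ref{ass:gauss} with $L=D=2$. The event $\MN:=\{\sigma\|\omega\|_\infty\le\tau/8\}$ satisfies
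\[
\PP(\MN^c)\le s^{-10},\qquad\E[Q^0(x,\xi)\mathbf 1_{\MN^c}\mid\zeta]\le s^{-4}\quad(x\in\X).
\]
On $\MN$, for $\beta\in\{0,1\}^K$,
\[
Q^0(\bar x,\xi)=0,\qquad Q^0(x^\beta,\xi)=0\ \text{ if }\zeta\le\beta,\qquad Q^0(x^\beta,\xi)\ge\tfrac12\ \text{ otherwise}.
\]
\end{lemma}

\begin{proof}
The size is $O(s/\log s)$. Every $x\in\X$ is nonnegative and has $\|x\|^2\le\lambda^2|V|+\tau^2s=2$, so the diameter is at most $2$. The second stage is always feasible, with $p'=p^{\mathbf 1}$. The linking rows of $T$ are distinct signed unit vectors. Their dual multipliers are nonnegative, with $\sum_a\pi_{v,a}\le\lambda$ and $\pi_i\le s^{-2}$. Hence $\|g\|^2\le\lambda^2|V|+Ks^{-4}\le4$.

Eliminating $u$ gives
\begin{equation}\label{Q0}
Q^0(x(p),\xi)=\min_{p'}\ \frac1{|V|}\sum_{v}\max_{a}\Big[p_v(a)-p'_v(a)-\tfrac14+\frac{\sigma\omega_{v,a}}\lambda\Big]^+,
\end{equation}
where $p'\in\MP$ satisfies $p_i'(1)\ge\zeta_i$ for all $i$. We have $\PP(\MN^c)\le2s\exp(-(\log s)^2/128)\le s^{-10}$ for large $s$. Also $Q^0\le1+\|\omega\|_\infty$, so the Cauchy--Schwarz inequality bounds the contribution of $\MN^c$ by $(1+\sqrt s)s^{-5}\le s^{-4}$.

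On $\MN$, the noise terms in \eqref{Q0} are at most $1/8$ in absolute value. If $\zeta\le\beta$, the choice $p'=p^\beta$ gives $Q^0(x^\beta,\xi)=0$. Otherwise some $i$ has $\zeta_i=1$ and $\beta_i=0$, so every feasible $p'$ has $p'_i(\beta_i)=0$. Taking $a=\Phi_v(\beta)$ and using Proposition~\ref{prop:code}(b),
\[
Q^0(x^\beta,\xi)\ge1-\tfrac18-\tfrac14-\tfrac18=\tfrac12 .
\]
For $\bar x=x(\bar p)$, take $p'=p^{\mathbf 1}$. If $\Phi_v\ne0$, then $\bar p_v(a)=1/|\F|\le1/8$ for all $a$. If $\Phi_v=0$, then $\bar p_v=p'_v$. In both cases the $v$-th term of \eqref{Q0} vanishes.
\end{proof}

\begin{theorem}[SAA Needs Nearly Linear Sample Size]\label{thm:lower}
Fix $\delta\in(0,1)$. Let $s$ be sufficiently large, $1/s\le\epsilon\le1/8$ and $0\le\sigma\le1/(\sqrt s\log s)$. There is a 2SLP of size at most $s$, with deterministic $d,W,T$ and $\|c\|,\|T\|\le1$, that satisfies Assumptions~\ref{ass:lip} and~\ref{ass:gauss} with $L=D=2$ and has the following property.

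Let $1\le m\le s^{1-\delta}/\epsilon$, and let $\xi_1,\dots,\xi_m$ each have the law of $\xi$, with arbitrary dependence. With probability at least $1-17s^{-\delta/2}$, problem $(P_m)$ has a unique solution $\hat x$, and $\mu(\hat x)\ge\epsilon$.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:code} with $\delta/2$, so that $K\ge s^{1-\delta/2}$. Take $Q=Q^0+Q^1$ and $c^\top x=-s^{-5}\sum_ix_{i,0}$. Let $\zeta=e_i$ with probability $8\epsilon/K$ for each $i$, and $\zeta=0$ otherwise.

Let $m_i$ be the number of scenarios with $\zeta=e_i$, and put $\beta_i=\mathbf 1\{m_i>0\}$. Since $\E\sum_im_i=8\epsilon m$, Markov's inequality gives $\sum_i\beta_i\le K/2$ except with probability $16s^{-\delta/2}$. Since $m\le s^2$, the event $\MN$ holds in all $m$ scenarios except with probability $s^{-8}$. Suppose that both statements hold.

On $\MN$, the $i$-th term of $Q^1$ vanishes on $\X$ when $\zeta_i=0$, and its bracket is positive on $\X$ when $\zeta_i=1$. Up to a constant, the objective of $(P_m)$ is therefore
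\[
\frac1m\sum_{j=1}^mQ^0(x,\xi_j)-\sum_{i\in[K]}\Big(s^{-2}\frac{m_i}m\,x_{i,1}+s^{-5}x_{i,0}\Big).
\]
The first sum is nonnegative and vanishes at $x^\beta$ by Lemma~\ref{lem:values}. In the second, $x_{i,0}+x_{i,1}\le\tau$, and $s^{-2}m_i/m>s^{-5}$ whenever $m_i>0$. So the second sum is maximal exactly when $x_{i,\beta_i}=\tau$ for every $i$. By Proposition~\ref{prop:code}(a), $x^\beta$ is the unique solution.

A fresh scenario has $\zeta\not\le\beta$ with probability at least $4\epsilon$. Lemma~\ref{lem:values} gives
\[
c^\top x^\beta+q(x^\beta)\ge2\epsilon(1-s^{-10})-s^{-4},\qquad
c^\top\bar x+q(\bar x)\le s^{-4}+3s^{-2}K\tau\le4s^{-3/2}.
\]
As $\epsilon\ge1/s$, the difference is at least $\epsilon$ for large $s$.
\end{proof}

Theorem~\ref{thm:lower} covers Latin hypercube sampling, antithetic variates and randomized quasi-Monte Carlo, since it uses only the marginal laws. On the same programs, stochastic approximation reaches expected gap $\epsilon$ with $O(\epsilon^{-2})$ scenarios \cite{NJLS}. For fixed $\epsilon$, that number does not grow with $s$.

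We can now state the sample complexity of SAA. Consider all 2SLPs of size at most $s$, with deterministic $d,W,T$ and $\|T\|\le1$, that satisfy Assumption~\ref{ass:lip} with $L=D=2$ and Assumption~\ref{ass:gauss} at level $\sigma$. Let $m^*(s,\sigma,\epsilon)$ be the least integer such that, for each of these programs and each $m\ge m^*$, iid sampling makes all solutions of $(P_m)$ $\epsilon$-optimal with probability at least $3/4$.

\begin{corollary}[Sample Complexity of SAA]\label{cor:main}
Fix $\epsilon\in(0,1/8]$. As $\min\{s,\sigma^{-2}\}\to\infty$, with the convention $0^{-2}=\infty$,
\[
m^*(s,\sigma,\epsilon)=\min\{s,\sigma^{-2}\}^{1+o(1)} .
\]
\end{corollary}

\begin{proof}
Proposition~\ref{prop:cap}(b) and (c) give $\kappa\le\min\{s,2\sigma^{-2}\}$, so Theorem~\ref{thm:upper} gives the upper bound. For the lower bound, let $s'\le s$ be the largest integer with $\sigma\sqrt{s'}\log s'\le1$. Then $s'=\min\{s,\sigma^{-2}\}^{1-o(1)}$. Apply Theorem~\ref{thm:lower} with size $s'$ and arbitrarily small $\delta$.
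\end{proof}

Theorem~\ref{thm:upper} also applies to nonconvex $\X$. Our last result shows that, in this generality, no method does substantially better than SAA.

\begin{theorem}[Minimax Bound with Binary Variables]\label{thm:minimax}
Fix $\delta\in(0,1)$. Let $s$ be sufficiently large and $0\le\sigma\le1/(\sqrt s\log s)$. There are deterministic data $\X_B,c,d,W,T$ of size at most $s$, with $\|T\|=1$ and $\X_B$ a scaled mixed-binary linear set, for which the following holds.

For every $m\ge s$ and every possibly randomized method that maps $m$ iid scenarios to a point $\hat x\in\X_B$, there is a law of $h$ that satisfies Assumptions~\ref{ass:lip} and~\ref{ass:gauss} with $L=D=2$ and
\[
\E\,\mu(\hat x)\ge\frac1{96}\sqrt{\frac{s^{1-\delta}}m}\ge\frac1{96}\sqrt{\frac{\kappa^{1-\delta}}m}.
\]
\end{theorem}

\begin{proof}
Add the constraints $p_i(0)+p_i(1)=1$ and $p_i(1)\in\{0,1\}$ to the first stage. By Proposition~\ref{prop:code}(a), the feasible set becomes $\X_B=\{x^\beta:\beta\in\{0,1\}^K\}$. The size is still $O(s/\log s)$. Take $Q=Q^0$.

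The translations in Proposition~\ref{prop:code}(c) permute the iid variables $\omega_{v,a}$ in \eqref{Q0}. A translation by a message whose $i$-th symbol is zero preserves the constraint $p'_i(1)\ge1$. Hence $\E[Q^0(x^\beta,\xi)\mid\zeta=e_i]$ depends on $\beta$ only through $\beta_i$, and $\E[Q^0(x^\beta,\xi)\mid\zeta=0]$ does not depend on $\beta$. Let $\varphi_i$ be the decrease in the former when $\beta_i$ changes from $0$ to $1$. By Lemma~\ref{lem:values}, $\varphi_i\ge1/3$. Choose $c$ so that $c^\top x^\beta=\sum_i\varphi_i\beta_i/(2K)$.

Put $\gamma=\frac14\sqrt{K/m}\le\frac14$. For $\theta\in\{-1,1\}^K$, let $\zeta=e_i$ with probability $(1+\gamma\theta_i)/(2K)$, and $\zeta=0$ otherwise. Up to a constant, the objective at $x^\beta$ equals $-\frac\gamma{2K}\sum_i\varphi_i\theta_i\beta_i$. Therefore
\[
\mu(x^\beta)\ge\frac\gamma{6K}\,\big|\{i:\ \beta_i\ne\mathbf 1\{\theta_i=1\}\}\big| .
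\]

We finish with Assouad's argument. Changing one $\theta_i$ moves probability $\gamma/K$ between two outcomes whose probabilities are at least $1/(4K)$ and $1/4$. The relative entropy of one scenario is at most the $\chi^2$ divergence, which is at most
\[
(\gamma/K)^2(4K+4)\le8\gamma^2/K=1/(2m).
\]
By Pinsker's inequality, the two laws of the sample are within total variation distance $1/2$. For uniformly random $\theta$, any method thus errs in each coordinate with probability at least $1/4$. Some $\theta$ then has $\E\mu(\hat x)\ge\gamma/24=\frac1{96}\sqrt{K/m}$. Finally, $K\ge s^{1-\delta}$, and $\kappa\le s$ by Proposition~\ref{prop:cap}(b).
\end{proof}

Theorem~\ref{thm:minimax} has a consequence for continuous programs too. Apply it to SAA, and use $\mu(\hat x)\le2\sup_{x\in\X}|Q_m(x)-q(x)|$, which holds because $\X_B\subset\X$. It follows that the constant in the uniform error condition of \cite[Assumption 2]{PS} can be of order at least $s^{1-\delta}$ for a 2SLP of size $s$ with $L=D=2$.

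\section{CONCLUDING REMARKS}\label{sec:concl}
Linear structure alone does not free SAA from the dimension. A 2SLP of size $s$ can require $s^{1-o(1)}$ scenarios at an accuracy that stochastic approximation reaches with a bounded number. What does help is a limit on the information that a second-stage subgradient carries about the first-stage decision. A Gaussian component in the right-hand side imposes such a limit, and the resulting exponent of $1/\sigma$ is sharp.

Several questions remain. For polyhedral $\X$ and small $\epsilon$, we have not determined whether $\sigma^{-2}$ should be multiplied by $\epsilon^{-1}$, as in Theorem~\ref{thm:lower}, or by $\epsilon^{-2}$, as in Theorem~\ref{thm:upper}. We do not know whether the loss $s^\delta$ can be removed. Our lower bounds are asymptotic and need very large $s$, so it would be useful to know whether simpler classes, such as network recourse, behave better. Finally, Theorem~\ref{thm:upper} assumes independence within a sample, and an extension to dependent sampling would cover the remaining schemes considered in \cite{PS}.

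\end{document}
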